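\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\ADO}{\operatorname{ADO}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{p}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On exterior braided Hopf algebras and the Links--Gould invariants}
\author{Claude}
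\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Kashaev and Mangazeev that the $R$-matrix of their braided exterior algebra on $N$ generators gives the Links--Gould invariant of $U_q(\mathfrak{gl}(N|1))$. The result holds for every $N$. We extend it to links, with one variable for each component, and to $U_q(\mathfrak{gl}(N|M))$.

Using this description, we determine which Links--Gould invariants agree at a given root of unity up to a power of the Alexander polynomial. A special case is the conjecture of De Wit, Ishii and Links. We also prove the conjecture of Geer and Patureau-Mirand that the ADO invariants are specialisations of the invariants of $U_q(\mathfrak{gl}(N|1))$.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a vector space with a basis $f_1,\dots,f_N$, and let $p$ be a nonzero scalar. The formula
\begin{equation}\label{eq:tau}
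\tau(f_i\otimes f_j)=
\begin{cases}
-f_i\otimes f_i&\text{if } i=j;\\
-p\,f_j\otimes f_i&\text{if } i<j;\\
-f_j\otimes f_i+(p-1)f_i\otimes f_j&\text{if } i>j
\end{cases}
\end{equation}
defines a braiding of Hecke type on $V$. Kashaev and Mangazeev~\cite{KM} showed that it makes the exterior algebra of $V$ into a braided Hopf algebra $\Lambda_p(V)$. They computed the $R$-matrix $\rho_t$ that the construction of Garoufalidis and Kashaev~\cite{GK} attaches to the automorphism scaling $V$ by $t$. On the basis of examples with $N=2,3$, they conjectured~\cite[Conjecture~1]{KM} that its invariant of long knots is
\begin{equation}\label{eq:KM}
J_{\rho_t}=\LG^{N,1}(p,t)\,\id_{\Lambda_p(V)}.
\end{equation}
Here $\LG^{N,M}$ denotes the Links--Gould invariant~\cite{LG,DW,DIL} defined by the $2^{NM}$-dimensional representations of $U_q(\mathfrak{gl}(N|M))$. The closest earlier results concern $\mathfrak{gl}(2|1)$ and the polynomials $V_n$ of~\cite{GK}, which come from a different Nichols algebra. The equality $V_1=\LG^{2,1}$ was proved by skein theory in~\cite{Skein}, and Liu~\cite{Liu} identified every $V_n$ with a coloured version of $\LG^{2,1}$.

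In this paper, we prove~\eqref{eq:KM} for all $N$. More generally, we consider a braided exterior algebra $H_{N,M}$ of $N\times M$ matrices, with $H_{N,1}=\Lambda_p(V)$. We show that its $R$-matrix is that of $U_q(\mathfrak{gl}(N|M))$, up to a scalar and a diagonal twist. This gives $\LG^{N,M}_{\cL}(p,t)$ for every link $\cL$, with a separate variable $t_i$ on each component (Theorem~\ref{thm:LG}).

In this description, the rank $N$ enters only through a weighted Hilbert series of $\Lambda_p(V)$ (Theorem~\ref{thm:trace}). That allows us to compare different ranks when $p$ is a primitive $r$-th root of unity. With $\Delta_{\cL}$ the Alexander polynomial, we prove that
\begin{equation}\label{eq:intro-roots}
\LG^{N,M}_{\cL}(p,t)=\Delta_{\cL}(t^r)^{(NM-N'M')/r}\,\LG^{N',M'}_{\cL}(p,t)
\end{equation}
whenever $NM\ge N'M'$ and $(1-p^N)(1-p^{-M})=(1-p^{N'})(1-p^{-M'})$, and that the last condition is necessary (Theorem~\ref{thm:roots}). We also prove that
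\begin{equation}\label{eq:intro-ado}
\LG^{r-1,1}_{\cL}(e^{2\pi i/r},t)=\ADO^{(r)}_{\cL}(t),\qquad r\ge2,
\end{equation}
where the right-hand side is the multivariable invariant of Akutsu, Deguchi and Ohtsuki~\cite{ADO} (Theorem~\ref{thm:ADO}).

The case $M=r$, $N'=0$ of~\eqref{eq:intro-roots} was conjectured by De Wit, Ishii and Links~\cite{DIL}. They proved it for $N=1$, and Kohli and Patureau-Mirand~\cite{KP} proved it for $M=1$. The specialisation~\eqref{eq:intro-ado} was conjectured by Geer and Patureau-Mirand~\cite{GP1}. Beyond the Alexander case $r=2$, it was known for $r=3$ with equal variables~\cite{Skein}, and for all $r$ at the value of $t$ which gives Kashaev's invariant~\cite{GP1}.

\subsection*{Outline}
Section~\ref{sec:R} recalls the $R$-matrices of~\cite{GK} and establishes an intertwining relation for them. The algebras $H_{N,M}$ are defined in Section~\ref{sec:H}, and Theorem~\ref{thm:LG} is proved in Section~\ref{sec:LG}. In Section~\ref{sec:trace}, we evaluate traces of webs and obtain Theorem~\ref{thm:trace}. In Section~\ref{sec:roots}, we deduce Theorems~\ref{thm:roots} and~\ref{thm:ADO} and write out the results for $r\le3$.

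\section{Graded braided Hopf algebras and their \texorpdfstring{$R$}{R}-matrices}\label{sec:R}

\subsection{Notation}
All braided Hopf algebras $(A,\nabla,\eta,\Delta,\epsilon,S)$ in this paper are graded, $A=\bigoplus_{k\ge0}A^k$, with $\dim A^0=1$ and $\dim A^k<\infty$. Their braiding $\beta$ is invertible and maps $A^k\otimes A^l$ onto $A^l\otimes A^k$. The antipode is then invertible. Automorphisms are assumed to preserve the degree. We write $\pi_k$ for the projection onto $A^k$, and $\phi_t:=\sum_kt^k\pi_k$.

The algebra and coalgebra structures determine the remaining maps:
\begin{equation}\label{eq:S-beta}
S=\sum_{n\ge0}(\eta\epsilon-\id)^{*n},\qquad
\beta=(\nabla\otimes\nabla)(S\otimes\Delta\nabla\otimes S)(\Delta\otimes\Delta).
\end{equation}
Here $*$ is the convolution product, and the sum is finite in each degree.

For $t\ne0$, let
\begin{equation}\label{eq:rho}
\lambda_t:=\nabla(S\phi_t\otimes\nabla)(\beta\otimes\id)(\id\otimes\Delta),\qquad
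\rho_t:=(\phi_t\otimes\lambda_t)(\beta\otimes\id)(\id\otimes\Delta).
\end{equation}
By~\cite[Section~3]{GK}, $\lambda_t$ is a right action of $A$ on itself and $\rho_t$ is an $R$-matrix. If $\dim A<\infty$, then $\rho_t$ is moreover \emph{rigid}, that is, the partial transposes of $\rho_t^{\pm1}$ are invertible.

\begin{remark}\label{rem:inverse}
The map $\rho_t$ sends $A^k\otimes A^l$ to $\bigoplus_{j\ge0}A^{l-j}\otimes A^{k+j}$, and its component with $j=0$ is $(\phi_t\otimes\id)\beta$. Thus $\rho_t\beta^{-1}(\phi_t^{-1}\otimes\id)$ is unipotent in each total degree. If $\nabla$, $\Delta$ and $\beta^{\pm1}$ have coefficients in $\Z[p^{\pm1}]$, it follows that $\rho_t^{\pm1}$ have coefficients in $\Z[p^{\pm1},t^{\pm1}]$.
\end{remark}

\subsection{Traces of braids}
Throughout, $\cL$ is an oriented link with $\ell$ ordered components, which carry variables $t=(t_1,\dots,t_\ell)$ with chosen square roots. We fix an upward oriented braid diagram $\br$ on $s$ strands whose closure is $\cL$ and whose first strand lies on the first component. Let $\cT$ be the $(1,1)$-tangle obtained by closing the strands $2,\dots,s$ on the right. Let $\lk_{ij}=\lk_{ji}$ be the signed number of crossings where component $i$ passes over component $j$, and let $t_{(k)}$ be the variable at the $k$-th lower endpoint of $\br$. We put
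\begin{equation}\label{eq:nu}
\nu:=\prod_{i,j=1}^{\ell}t_i^{-\lk_{ij}/2}\prod_{k=2}^st_{(k)}^{-1/2}.
\end{equation}

Define $\rho(\br)\in\operatorname{End}(A^{\otimes s})$ by assigning $\rho_{t_i}^{\pm1}$ to each crossing of sign $\pm$ whose overpassing strand lies on component $i$. For an automorphism $\kappa$ of $A$, we introduce two power series in $z$ with constant term $1$:
\begin{equation}\label{eq:Z}
h_{A,\kappa}(z):=\tr(\kappa\phi_z),\qquad
Z_{A,\kappa}(z):=\tr\Big(\big(\pi_0\otimes(\kappa\phi_z)^{\otimes(s-1)}\big)\rho(\br)\Big).
\end{equation}
The traces are taken degree by degree.

\subsection{An intertwining relation}
Let
\begin{equation}\label{eq:rho-check}
\check\rho_{t,u}:=(\phi_{t^{-1/2}}\otimes\id)\,\rho_t\,(\phi_{u^{1/2}}\otimes\id).
\end{equation}

\begin{lemma}\label{lem:intertwine}
Let $v\in A^1$, and let $\psi$ be an automorphism of $A$ such that $\beta(y\otimes v)=v\otimes\psi y$ for all $y\in A$. Then the operator $e_tx:=\lambda_t(x\otimes v)=xv-t\,v\,\psi(x)$ satisfies
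\begin{equation}\label{eq:intertwine}
\check\rho_{t,u}\big(\id\otimes e_u+u^{1/2}e_t\otimes\psi\big)=\big(\id\otimes e_t+t^{1/2}e_u\otimes\psi\big)\check\rho_{t,u}.
\end{equation}
Moreover, $\check\rho_{t,u}(x\otimes1)=1\otimes\phi_{u^{1/2}}x$.
\end{lemma}
\begin{proof}
The formula for $e_t$ and the last assertion follow directly from~\eqref{eq:rho}. The braided tensor square of the algebra $A$ acts on $A\otimes A$ on the right by $(\nabla\otimes\lambda_t)(\id\otimes\beta\otimes\id)$. In terms of this action,
\[
\rho_t(x\otimes y)=(1\otimes x)\cdot(\phi_t\otimes\id)\Delta y .
\]
The map $(\phi_t\otimes\id)\Delta$ is multiplicative and sends $v$ to $tv\otimes1+1\otimes v$. Let $v_L$ and $v_R$ be the operators of left and right multiplication by $v$. Replacing $y$ by $yv$ and by $vy$, we obtain
\begin{align*}
\rho_t(\id\otimes v_R)&=(t\,v_R\otimes\psi+\id\otimes e_t)\rho_t,\\
\rho_t(\id\otimes v_L)&=t(v_L\otimes\id)\rho_t(\psi\otimes\id)+\rho_t(e_t\otimes\id).
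\end{align*}
Since $e_u=v_R-u\,v_L\psi$ and $\rho_t$ commutes with $\psi\otimes\psi$, these equalities give
\[
\rho_t(\id\otimes e_u+u\,e_t\otimes\psi)=(\id\otimes e_t+t\,e_u\otimes\psi)\rho_t .
\]
This is equivalent to~\eqref{eq:intertwine}, because $e_t$ and $e_u$ raise the degree by one.
\end{proof}

\section{Exterior algebras of rectangular matrices}\label{sec:H}

\subsection{Pairs of Hecke braidings}
We first work over $\C$ with $p$ transcendental. A \emph{Hecke space} is a finite-dimensional braided vector space $(V,\tau)$ with $(\tau+1)(\tau-p)=0$. Given Hecke spaces $(V,\tau)$ and $(W,\tau')$, we regard $\tau$ and $\tau'$ as commuting operators on $(V\otimes W)^{\otimes2}\simeq V^{\otimes2}\otimes W^{\otimes2}$. We equip $V\otimes W$ with the braiding $c:=p^{-1}\tau\tau'$ and set
\begin{equation}\label{eq:HVW}
H(V,W):=T(V\otimes W)\big/\big(\operatorname{im}(\tau-\tau')\big).
\end{equation}
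The Hecke relations give $(1+c)(\tau-\tau')=0$, so the defining relations are primitive. The braid relations give $(\tau-\tau')_{12}c_{23}c_{12}=c_{23}c_{12}(\tau-\tau')_{23}$, and the same with $12$ and $23$ exchanged, so the ideal is compatible with the braiding. Hence $H(V,W)$ is a braided Hopf algebra. The flip of $V$ and $W$ induces an isomorphism
\begin{equation}\label{eq:flip}
H(V,W)\simeq H(W,V).
\end{equation}

\begin{remark}
Algebras of the form~\eqref{eq:HVW} are the rectangular quantum matrices of Majid and Markl~\cite{MM}, equipped with the additive coproduct.
\end{remark}

We use a Hecke space $V_N$ for each $N\in\Z$. For $N\ge0$, it is given by~\eqref{eq:tau}. For $N=-n\le0$, it has a basis $x_1,\dots,x_n$, and its braiding is obtained from~\eqref{eq:tau} by replacing $p$ with $p^{-1}$ and multiplying by $-p$:
\begin{equation}\label{eq:tau-prime}
\tau'(x_a\otimes x_b)=
\begin{cases}
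p\,x_a\otimes x_a&\text{if } a=b;\\
x_b\otimes x_a&\text{if } a<b;\\
p\,x_b\otimes x_a+(p-1)x_a\otimes x_b&\text{if } a>b.
\end{cases}
\end{equation}
For $N\in\Z$ and $M\ge0$, we define
\begin{equation}
H_{N,M}:=H(V_N,V_{-M}),\qquad A_N:=H_{N,1}.
\end{equation}
If $\tau$ denotes the braiding of $V_N$, then $A_N=T(V_N)/(\operatorname{im}(\tau-p))$, with the braiding induced by $\tau$. For $N\ge0$, this is the algebra $\Lambda_p(V_N)$ of~\cite{KM}. The algebra $A_{-n}$ is the quantum polynomial algebra with relations $x_bx_a=p\,x_ax_b$ for $a<b$. Both have a basis of ordered monomials, which are squarefree in the first case.

\subsection{Braided tensor powers}
For a braided Hopf algebra $A$, let $\beta'$ be the braiding equal to $p^{-kl}\beta$ on $A^k\otimes A^l$. We denote by $A^{[M]}$ the space $A^{\otimes M}$, regarded as the braided tensor product of algebras with respect to $\beta$ and as the braided tensor product of coalgebras with respect to $\beta'$. For example, $A^{[2]}$ has the product $(\nabla\otimes\nabla)(\id\otimes\beta\otimes\id)$ and the coproduct $(\id\otimes\beta'\otimes\id)(\Delta\otimes\Delta)$.

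\begin{proposition}\label{prop:power}
There is an isomorphism of graded algebras and coalgebras $H_{N,M}\simeq A_N^{[M]}$ which sends $V_N\otimes x_a$ to the generators of the $a$-th factor. In particular, $\dim H_{N,M}=2^{NM}$ for $N\ge0$.
\end{proposition}
\begin{proof}
For $\xi\in V_N^{\otimes2}$, write $\xi_{ab}:=\xi\otimes x_a\otimes x_b$. For $a<b$, the operator $\tau-\tau'$ acts by
\[
\xi_{aa}\mapsto((\tau-p)\xi)_{aa},\qquad
\xi_{ab}\mapsto(\tau\xi)_{ab}-\xi_{ba},\qquad
\xi_{ba}\mapsto p\big((\tau^{-1}\xi)_{ba}-\xi_{ab}\big).
\]
The relations of $H_{N,M}$ are therefore those of $A_N$ on each $V_N\otimes x_a$, together with $\xi_{ba}=(\tau\xi)_{ab}$ for $a<b$. They hold in $A_N^{[M]}$, so there is an algebra map $H_{N,M}\to A_N^{[M]}$. They also allow us to order any word by increasing $a$, so the multiplication map $A_N^{\otimes M}\to H_{N,M}$ is surjective. The composite of these maps is the identity of $A_N^{\otimes M}$, and both are thus bijective.

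Next, $c\,\xi_{aa}=(\tau\xi)_{aa}$, and $c\,\xi_{ab}=p^{-1}(\tau\xi)_{ba}$ for $a<b$. Hence each copy of $A_N$ is a braided Hopf subalgebra, and the braiding of the $a$-th copy with the $b$-th copy is $\beta'$ for $a<b$. If $y_a$ belongs to the $a$-th copy, only these braidings occur in $\Delta(y_1\cdots y_M)=\Delta y_1\cdots\Delta y_M$. This gives the coproduct of $A_N^{[M]}$.
\end{proof}

The relations used to order words have coefficients in $\Z[p^{\pm1}]$. So the $\Z[p^{\pm1}]$-span of all words in the standard generators is free on the ordered monomials. It is preserved by the structure maps and by $\beta^{\pm1}$. For an arbitrary nonzero $p$ in an arbitrary field, we \emph{define} $H_{N,M}$ and $A_N$ by specialising this integral form. Proposition~\ref{prop:power} and the equality $A_N=\Lambda_p(V_N)$ for $N\ge0$ remain valid.

\subsection{A diagonal automorphism}
Define $\kappa$ on $V_N$ for $N\ge0$, and on $V_{-n}$, by
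\begin{equation}\label{eq:kappa}
\kappa f_i=-p^{i-N}f_i,\qquad \kappa x_a=p^{n+1-a}x_a .
\end{equation}
The operator $p^{-1}\kappa\otimes\kappa$ on $V_N\otimes V_{-M}$ extends to an automorphism of $H_{N,M}$, also denoted by $\kappa$. Under Proposition~\ref{prop:power}, it becomes
\begin{equation}\label{eq:kappaM}
\kappa^{[M]}:=\kappa\phi_p^{M-1}\otimes\dots\otimes\kappa\phi_p\otimes\kappa .
\end{equation}
We abbreviate $h_N:=h_{A_N,\kappa}$ and $Z_{N,M}:=Z_{H_{N,M},\kappa}$. The monomial bases give
\begin{equation}\label{eq:hN}
h_N(z)=\prod_{j=0}^{N-1}(1-zp^{-j}),\qquad h_{-n}(z)=\prod_{j=1}^n(1-zp^j)^{-1},\qquad N,n\ge0.
\end{equation}
In particular, $h_{N+1}=(1-zp^{-N})h_N$ for every $N\in\Z$.

The coefficients of $Z_{N,M}$ are Laurent polynomials in $p$ and the $t_i$, by Remark~\ref{rem:inverse}. The isomorphism~\eqref{eq:flip} commutes with $\kappa$. Hence, first for transcendental $p$ and then for all $p\neq0$,
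\begin{equation}\label{eq:Zsym}
Z_{-n,M}=Z_{-M,n},\qquad n,M\ge0.
\end{equation}

\section{A \texorpdfstring{$U_q(\mathfrak{gl}(N|M))$}{Uq(gl(N|M))}-module structure and the Links--Gould invariants}\label{sec:LG}

In this section, $N,M\ge1$. We fix $q=e^\hbar\in\C$, write $q^x:=e^{\hbar x}$, and put $p=q^2$. We choose $\alpha_1,\dots,\alpha_\ell\in\C$ so that $q$ and the numbers $t_j^{1/2}:=q^{\alpha_j}$ are algebraically independent over $\mathbb Q$.

\subsection{Conventions}
The weight space has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_N,\omega_M,\dots,\omega_1$ with $(\varepsilon_i,\varepsilon_i)=-1$ and $(\omega_a,\omega_a)=1$. The simple roots $\gamma_1,\dots,\gamma_{N+M-1}$ are the differences of consecutive vectors in this list. The only odd one is $\gamma_N=\varepsilon_N-\omega_M$, and it is isotropic. Let $2\varrho$ be the sum of the even positive roots minus the sum of the odd ones, so that $(2\varrho,\gamma_i)=(\gamma_i,\gamma_i)$.

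On a weight supermodule over $U:=U_q(\mathfrak{gl}(N|M))$, let $\sigma$ be the parity operator and $K_i:=q^{(\gamma_i,\wt)}$. The generators $E_i$ and $F_i$ have weights $\gamma_i$ and $-\gamma_i$, and their supercommutators are
\begin{equation}\label{eq:EF}
[E_i,F_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{q-q^{-1}}.
\end{equation}
We shall not need the remaining relations, which are of Serre type. The coproduct is
\begin{equation}\label{eq:coproductU}
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i .
\end{equation}
We use the following standard facts, see~\cite{KT,GP2,DIL}.
\begin{itemize}
\item Finite-dimensional weight supermodules and even maps form a ribbon category. Its braiding has the form
\begin{equation}\label{eq:braidingU}
x\otimes y\mapsto(-1)^{|x||y|}q^{(\wt x,\wt y)}\,y\otimes x+\cdots,
\end{equation}
where each omitted term is a multiple of $Ey\otimes Fx$, with $E$ and $F$ nonempty words in the $E_i$ and in the $F_i$, respectively. The same holds for the even part $U_0:=U_q(\mathfrak{gl}_N\oplus\mathfrak{gl}_M)$, obtained by omitting $E_N$ and $F_N$.
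\item Closing a strand on the right is the partial trace against $\sigma q^{-(2\varrho,\wt)}$.
\item The simple module $Y_j$ with an even highest weight vector of weight $\mu_j:=\alpha_j(\omega_1+\dots+\omega_M)$ has dimension $2^{NM}$.
\end{itemize}
Colour the $j$-th component of $\cT$ by $Y_j$. Its Reshetikhin--Turaev operator is a scalar $\langle\cT\rangle$, and the \emph{Links--Gould invariant} is
\begin{equation}\label{eq:defLG}
\LG^{N,M}_{\cL}(p,t):=q^{-\sum_{i,j}\lk_{ij}(\mu_i,\mu_j+2\varrho)}\langle\cT\rangle .
\end{equation}
It is a Laurent polynomial, as we shall see again below, so it can be evaluated at any nonzero values of the variables.

\begin{remark}
For equal variables, \eqref{eq:defLG} is the invariant of~\cite{DIL}, where the variables are $t^{-1/2}$ and $q$. The multivariable version is due to Geer and Patureau-Mirand~\cite{GP1,GP2}, who also multiply by the modified dimension of $Y_1$. Reversing the sign of the bilinear form replaces $\cL$ by its mirror image. With our sign and $M=1$, the normalised braiding has the eigenvalues $(-1)^kq^{k(2\alpha+k-1)-N\alpha}$, as in~\cite{DIL}.
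\end{remark}

\subsection{A diagonal twist}
Let $V$ be the odd $U_0$-module dual to the vector representation of $\mathfrak{gl}_N$, with basis $f_i$ of weights $-\varepsilon_i$. Let $W$ be the even vector representation of $\mathfrak{gl}_M$, with basis $x_a$ of weights $\omega_a$. Their braidings are the usual Hecke matrices $q^{-1}\tilde\tau$ and $q^{-1}\tilde\tau'$, where, for $i\ne j$ and $a\ne b$,
\begin{align*}
\tilde\tau(f_i\otimes f_i)&=-f_i\otimes f_i,&
\tilde\tau(f_i\otimes f_j)&=-q\,f_j\otimes f_i+\theta_{i,j}(p-1)f_i\otimes f_j,\\
\tilde\tau'(x_a\otimes x_a)&=p\,x_a\otimes x_a,&
\tilde\tau'(x_a\otimes x_b)&=q\,x_b\otimes x_a+\theta_{a,b}(p-1)x_a\otimes x_b .
\end{align*}
Here $\theta_{i,j}$ equals $1$ if $i>j$ and $0$ otherwise. The braiding of $V\otimes W$ is $p^{-1}\tilde\tau\tilde\tau'$, and $\tilde\tau-\tilde\tau'$ is $U_0$-linear. Thus $\tilde H:=H((V,\tilde\tau),(W,\tilde\tau'))$ is a Hopf algebra in the braided category of $U_0$-supermodules.

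Let $P$ be the lattice spanned by the $\varepsilon_i$ and $\omega_a$. By the choice of the $\alpha_j$, the sum $\Gamma:=P\oplus\bigoplus_j\Z\mu_j$ is direct. Define a bicharacter $\chi$ of $\Gamma$ by
\begin{equation}\label{eq:chi}
\chi(\varepsilon_i,\varepsilon_j)=q^{\theta_{i,j}},\qquad
\chi(\omega_a,\omega_b)=q^{-\theta_{a,b}},\qquad
\chi(\omega_a,\mu_j)=t_j^{1/2},
\end{equation}
with the value $1$ on all other pairs of generators. The maps
\[
\Omega(x\otimes y):=\chi(\wt x,\wt y)\,x\otimes y
\]
define a monoidal structure on the forgetful functor $\Phi$ from $\Gamma$-graded superspaces to vector spaces. Comparison with~\eqref{eq:tau} and~\eqref{eq:tau-prime} gives $\Omega\tilde\tau\Omega^{-1}=\tau$ and $\Omega\tilde\tau'\Omega^{-1}=\tau'$. Hence $\Phi$ carries the braiding and the relations of $\tilde H$ to those of $H_{N,M}$, and
\begin{equation}\label{eq:PhiH}
\Phi(\tilde H)\simeq H_{N,M}
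\end{equation}
as braided Hopf algebras. In particular, $\dim\tilde H=2^{NM}$.

\subsection{The odd generators}
The element $v:=f_N\otimes x_M$ spans the weight space of $\tilde H$ of weight $-\gamma_N$. Let $v^*$ be the linear form giving the coefficient of $v$, and let $\psi:=\sigma q^{-(\gamma_N,\wt)}$ on $\tilde H$. For $i\ne N$, we have $E_iv=0$ and $v^*F_i=0$. Therefore~\eqref{eq:braidingU} gives
\begin{equation}\label{eq:v-braiding}
\beta(y\otimes v)=v\otimes\psi y,\qquad (\id\otimes v^*)\beta(x\otimes y)=v^*(x)\,\psi y .
\end{equation}
By the first equality, Lemma~\ref{lem:intertwine} applies. By the second, the operator $\partial:=(\id\otimes v^*)\Delta$ satisfies
\begin{equation}\label{eq:leibniz}
\partial(xy)=x\,\partial(y)+\partial(x)\,\psi(y).
\end{equation}

\begin{proposition}\label{prop:module}
Shift the weights of $\tilde H$ by $\mu_j$, keep the operators $E_i,F_i$ for $i\ne N$, and put
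\begin{equation}\label{eq:odd}
F_N:=e_{t_j}\sigma,\qquad E_N:=\frac{K_N\sigma\partial}{q-q^{-1}} .
\end{equation}
The result is a $U$-module isomorphic to $Y_j$. Under these isomorphisms, the braiding $Y_j\otimes Y_k\to Y_k\otimes Y_j$ is $q^{(\mu_j,\mu_k)}\check\rho_{t_j,t_k}$, where $\check\rho$ is the operator~\eqref{eq:rho-check} of $\tilde H$.
\end{proposition}
\begin{proof}
Write $t=t_j$ and $u=t_k$. The shift does not change $K_i$ for $i\ne N$, and it gives $K_N^{-1}=t^{1/2}\sigma\psi$. We first verify~\eqref{eq:EF} when one of the indices is $N$.

Since $\gamma_N$ is isotropic, $\psi v=-v$ and $\partial\psi=-\psi\partial$. By~\eqref{eq:leibniz},
\[
\partial e_tx=\partial\big(xv-t\,v\,\psi x\big)=x-(\partial x)v+t\,v\,\psi\partial x-t\psi^2x .
\]
Thus $\partial e_t+e_t\partial=1-t\psi^2=1-K_N^{-2}$, which is~\eqref{eq:EF} for $E_N$ and $F_N$. Now let $i\ne N$. As $\lambda_t$ is $U_0$-linear and $E_iv=0$, the operator $E_i$ commutes with $e_t$, and hence with $F_N$. As $\Delta$ is $U_0$-linear and $v^*F_i=0$, we have $\partial F_i=q^{(\gamma_i,\gamma_N)}F_i\partial$. Hence $F_i$ commutes with $K_N\partial$ and with $E_N$.

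The vector $1$ has weight $\mu_j$ and is annihilated by all the $E_i$. Among weight modules subject only to~\eqref{eq:EF}, there is a unique simple one of highest weight $\mu_j$, namely the simple quotient of the universal highest weight module. It must be $Y_j$. So $Y_j$ is a quotient of the submodule generated by $1$. Since $\dim Y_j=\dim\tilde H$, the whole module is isomorphic to $Y_j$.

By~\eqref{eq:coproductU} and the sign rule, $F_N\sigma$ acts on $Y_j\otimes Y_k$ as the ordinary tensor product operator
\[
F_N\sigma\otimes K_N^{-1}\sigma+\id\otimes F_N\sigma=u^{1/2}e_t\otimes\psi+\id\otimes e_u .
\]
Lemma~\ref{lem:intertwine} shows that the even map $\check\rho_{t,u}$ commutes with $F_N$. It commutes with the other $F_i$ because it is built from $U_0$-linear maps. By~\eqref{eq:braidingU}, the braiding sends $x\otimes1$ to $q^{(\mu_j,\mu_k)}\,1\otimes\phi_{u^{1/2}}x$, so it agrees with $q^{(\mu_j,\mu_k)}\check\rho_{t,u}$ on $Y_j\otimes1$. This subspace generates $Y_j\otimes Y_k$ under the $F_i$, because $1$ generates $Y_k$ and
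\[
\pm\,x\otimes F_iy=F_i(x\otimes y)-F_ix\otimes K_i^{-1}y .
\]
The two maps are therefore equal.
\end{proof}

\begin{remark}
Proposition~\ref{prop:module} is an explicit instance of the familiar correspondence between Yetter--Drinfel'd modules and modules over a quantum double. A double and an abelian twist are also the tools used in~\cite{Liu}.
\end{remark}

\subsection{The invariants}
Recall the definition of $J_\rho(K)$ for a rigid $R$-matrix $\rho$ and a knot $K$ \cite[Section~2]{GK}. One takes a long knot diagram of writhe zero in which all local extrema are oriented from right to left. The extrema are evaluated by the canonical duality of vector spaces, and the upward crossings by $\rho^{\pm1}$. The other crossings are obtained from these by partial transposition and inversion.

\begin{theorem}\label{thm:LG}
For all $N,M\ge1$ and every link $\cL$,
\begin{equation}\label{eq:LG-Z}
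\LG^{N,M}_{\cL}(p,t)=\nu^{NM}Z_{N,M}(1)\in\Z[p^{\pm1},t_1^{\pm1/2},\dots,t_\ell^{\pm1/2}].
\end{equation}
Over any field and for any nonzero $p$ and $t$, the $R$-matrix $\rho_t$ of $H_{N,M}$ satisfies
\begin{equation}\label{eq:J}
J_{\rho_t}(K)=\LG^{N,M}_K(p,t)\,\id_{H_{N,M}}
\end{equation}
for every knot $K$. The case $M=1$ is the conjecture~\eqref{eq:KM} of Kashaev and Mangazeev.
\end{theorem}
\begin{proof}
We start with the generic parameters of this section. By~\eqref{eq:PhiH}, conjugation by $\Omega$ on $\tilde H\otimes\tilde H$ turns the $R$-matrix~\eqref{eq:rho} of $\tilde H$ into that of $H_{N,M}$. After the weights are shifted by $\mu_j$ and $\mu_k$, the operator $\Omega$ acquires the factor $\phi_{t_k^{1/2}}\otimes\id$, by~\eqref{eq:chi}. Proposition~\ref{prop:module} thus says that the braiding of $Y_j$ with $Y_k$ is
\begin{equation}\label{eq:conjugate}
q^{(\mu_j,\mu_k)}\,\Omega^{-1}\rho_{t_j}\Omega ,
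\end{equation}
where $\rho$ now refers to $H_{N,M}$. Since $\Phi$ is monoidal, the Reshetikhin--Turaev operator of $\br$ is conjugate to $q^{\sum\lk_{ij}(\mu_i,\mu_j)}\rho(\br)$. The conjugating operator is scalar on tensor products of weight spaces, so it commutes with $\pi_0\otimes\kappa^{\otimes(s-1)}$.

We have
\[
(2\varrho,\mu_j)=NM\alpha_j,\qquad (2\varrho,\varepsilon_i-\omega_a)=2(i-N)+2(M-a).
\]
By~\eqref{eq:kappa}, the operator $\sigma q^{-(2\varrho,\wt)}$ therefore acts on $Y_j$ as $t_j^{-NM/2}\kappa$. Computing the scalar $\langle\cT\rangle$ on the vector $1$, we find
\[
\langle\cT\rangle=q^{\sum\lk_{ij}(\mu_i,\mu_j)}\Big(\prod_{k=2}^st_{(k)}^{-NM/2}\Big)Z_{N,M}(1).
\]
Together with~\eqref{eq:defLG} and~\eqref{eq:nu}, this gives~\eqref{eq:LG-Z}.

Now take a diagram of $K$ as in the definition of $J$. Its Reshetikhin--Turaev operator is $\LG^{N,M}_K\id_{Y_1}$. This operator is obtained from the braiding and the left duality of $Y_1$ by the rules that define $J$. The functor $\Phi$ sends this duality to a duality of vector spaces, which is isomorphic to the canonical one. By~\eqref{eq:conjugate}, it sends the braiding to $q^{(\mu_1,\mu_1)}\rho_t$. The scalar factors cancel because the writhe is zero. This proves~\eqref{eq:J} for generic $p$ and $t$.

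Finally, the determinants of the partial transposes of $\rho_t^{\pm1}$ lie in $\Z[p^{\pm1},t^{\pm1}]$. By rigidity, they are nonzero in every residue field of this ring, so they are units. Hence~\eqref{eq:J} is an identity over $\Z[p^{\pm1},t^{\pm1}]$, and it can be specialised arbitrarily.
\end{proof}

We set $\LG^{N,M}:=1$ if $NM=0$, in agreement with~\eqref{eq:LG-Z}, and $\Delta_{\cL}(t):=\LG^{1,1}_{\cL}(p,t)$. The latter does not depend on $p$, since $H_{1,1}$ and its automorphism $\kappa$ do not. The $R$-matrix of $H_{1,1}$ satisfies $(\rho_t-1)(\rho_t+t)=0$. So, for equal variables, $\Delta_{\cL}$ is the Alexander--Conway polynomial with the skein relation $\Delta_{+}-\Delta_{-}=(t^{-1/2}-t^{1/2})\Delta_0$. In general, it is the multivariable Alexander polynomial in its $\mathfrak{gl}(1|1)$ normalisation.

\section{Traces in the MOY calculus}\label{sec:trace}

From now on, $p$ and the $t_i$ are arbitrary nonzero complex numbers. We write
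\[
\nabla_{k,l}\colon A^k\otimes A^l\to A^{k+l},\qquad \Delta_{k,l}\colon A^{k+l}\to A^k\otimes A^l
\]
for the components of the product and the coproduct, which are zero if an index is negative. We call a braided Hopf algebra \emph{$p$-binomial} if it satisfies the digon relation of the Murakami--Ohtsuki--Yamada (MOY) calculus~\cite{MOY},
\begin{equation}\label{eq:digon}
\nabla_{k,l}\Delta_{k,l}=\qbinom{k+l}{k}\id_{A^{k+l}},\qquad k,l\ge0 .
\end{equation}
The Gaussian binomial coefficients are defined by $(x+y)^n=\sum_k\qbinom{n}{k}x^ky^{n-k}$ for $yx=pxy$.

\begin{lemma}\label{lem:binomial}
The algebra $A_N$ is $p$-binomial for every $N\in\Z$.
\end{lemma}
\begin{proof}
In the tensor algebra, $\Delta_{k,l}$ is the sum of the positive braid lifts of the inverse $(k,l)$-shuffles. After projection to $A_N$, each elementary braiding can be replaced by $p$. The resulting scalar is the length generating function of the shuffles, which is $\qbinom{k+l}{k}$.
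\end{proof}

For $N\ge0$, this lemma is already in~\cite[Section~3]{KM}. As in that paper, we consider the ladder operators on $A^k\otimes A^l$,
\begin{equation}
L^{(b)}:=(\nabla\otimes\id)(\id\otimes\Delta_{b,l-b}),\qquad
R^{(a)}:=(\id\otimes\nabla)(\Delta_{k-a,a}\otimes\id).
\end{equation}

\begin{lemma}\label{lem:switch}
Let $A$ be $p$-binomial. On $A^k\otimes A^l$, the operator $R^{(a)}L^{(b)}$ is a linear combination of the operators $L^{(b-j)}R^{(a-j)}$, $0\le j\le\min(a,b)$. The coefficients are polynomials in $p$ which do not depend on $A$.
\end{lemma}
\begin{proof}
Let
\[
X^{(a,b)}:=(\nabla\otimes\nabla)(\id\otimes\beta\otimes\id)(\Delta_{k-a,a}\otimes\Delta_{b,l-b}),
\]
which vanishes unless $a\le k$ and $b\le l$. In $L^{(b)}R^{(a)}$, a product is followed by a coproduct in the right factor. Expand this composite by the compatibility axiom. In each term, a part of some degree $j$ split off from the left factor is multiplied back into it. By associativity, coassociativity and~\eqref{eq:digon}, this contributes $\qbinom{k-a+j}{j}$. The same argument applies to $R^{(a)}L^{(b)}$ with left and right exchanged, and we obtain
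\begin{align*}
L^{(b)}R^{(a)}&=\sum_{j=0}^{\min(a,b)}\qbinom{k-a+j}{j}X^{(a-j,b-j)}\qquad(a\le k),\\
R^{(a)}L^{(b)}&=\sum_{j=0}^{\min(a,b)}\qbinom{l-b+j}{j}X^{(a-j,b-j)}\qquad(b\le l).
\end{align*}
The first system is unitriangular. We solve it for the $X^{(a,b)}$ with $a\le k$ and substitute into the second. If $b>l$, then $L^{(b)}=0$ and there is nothing to prove.
\end{proof}

For $\mathbf k=(k_1,\dots,k_m)$, put $A^{\mathbf k}:=A^{k_1}\otimes\dots\otimes A^{k_m}$. A \emph{web} from $\mathbf k$ to $\mathbf l$ is a formal composite of maps $\nabla_{k,l}$ and $\Delta_{k,l}$ tensored with identities, and of insertions and deletions of factors of degree zero. A web $w$ defines a map $w_A\colon A^{\mathbf k}\to A^{\mathbf l}$ for every $A$.

\begin{proposition}\label{prop:webs}
Let $w$ be a web from $\mathbf k$ to $\mathbf k$. There is a polynomial $P_w$ over $\Z[p]$ such that
\[
\tr(\kappa^{\otimes m}w_A)=P_w\big(\tr(\kappa\pi_1),\tr(\kappa\pi_2),\dots\big)
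\]
for every $p$-binomial $A$ and every automorphism $\kappa$ of $A$.
\end{proposition}
\begin{proof}
Let $L_i^{(b)}$ and $R_i^{(a)}$ act on the factors $i$ and $i+1$. Under the identification $A^0=\C$, the map $\nabla_{k,l}$ is $L^{(l)}$ on $A^k\otimes A^l$, and $\Delta_{k,l}$ is $R^{(l)}$ on $A^{k+l}\otimes A^0$. Ladder operators also move a factor $A^0$ past any other factor. After appending enough zeros to $\mathbf k$, which does not affect the trace, we may thus assume that $w$ is a word in ladder operators.

For $i\ne j$, the operators $R_i^{(a)}$ and $L_j^{(b)}$ commute. This follows from associativity if $j=i+1$ and from coassociativity if $j=i-1$, and it is clear otherwise. By this and Lemma~\ref{lem:switch}, we can successively reduce the number of pairs of letters in which an $R$ stands to the left of an $L$. Hence $w_A$ is a linear combination, with coefficients in $\Z[p]$ independent of $A$, of products $\mathsf L\mathsf R$. Here $\mathsf R\colon A^{\mathbf k}\to A^{\mathbf l}$ is a word in the $R_i^{(a)}$, and $\mathsf L\colon A^{\mathbf l}\to A^{\mathbf k}$ is a word in the $L_i^{(b)}$.

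Call $\sum_iik_i$ the height of $\mathbf k$. The operator $R_i^{(a)}$ raises it by $a$, and $L_i^{(b)}$ lowers it by $b$. If $\mathbf l$ and $\mathbf k$ have the same height, then all superscripts vanish, $\mathsf L\mathsf R=\id$, and the trace is $\prod_i\tr(\kappa\pi_{k_i})$. Otherwise, $\mathbf l$ has greater height than $\mathbf k$. Since $\kappa^{\otimes m}$ commutes with webs,
\[
\tr_{A^{\mathbf k}}(\kappa^{\otimes m}\mathsf L\mathsf R)=\tr_{A^{\mathbf l}}(\kappa^{\otimes m}\mathsf R\mathsf L).
\]
There are finitely many sequences of given length and sum, so we conclude by descending induction on the height.
\end{proof}

\begin{remark}
This proof is the annular evaluation algorithm of Queffelec and Rose~\cite{QR}, applied to the ladders of Cautis, Kamnitzer and Morrison~\cite{CKM}. It is used in~\cite{QRS} to compare exterior and symmetric webs. The bialgebra axioms together with~\eqref{eq:digon} are, up to normalisation, the relations of Brundan's $q$-Schur category~\cite{Br}. What matters here is that no division occurs, so that $p$ may be a root of unity.
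\end{remark}

\begin{theorem}\label{thm:trace}
Let $A$ and $B$ be $p$-binomial, with automorphisms $\kappa_A$ and $\kappa_B$ such that $h_{A,\kappa_A}=h_{B,\kappa_B}$. Suppose that $A^{[M]}$ and $B^{[M]}$ are braided Hopf algebras, which is automatic for $M=1$. Then, with the notation~\eqref{eq:kappaM},
\[
Z_{A^{[M]},\kappa_A^{[M]}}(z)=Z_{B^{[M]},\kappa_B^{[M]}}(z).
\]
\end{theorem}
\begin{proof}
Consider maps $g_A\colon A^{\otimes m}\to A^{\otimes n}$ and $g_B\colon B^{\otimes m}\to B^{\otimes n}$ preserving the total degree. Call them \emph{matched} if their corresponding homogeneous components are given by the same linear combinations of webs. Matched pairs are closed under linear combinations, composition and tensor products. If $m=n$ and both maps are invertible, then their inverses are also matched. Indeed, in each total degree, the inverse of $g_A\oplus g_B$ is a polynomial in $g_A\oplus g_B$.

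The maps $\nabla$, $\Delta$, $\eta$, $\epsilon$ and $\pi_k$ of $A$ and $B$ are matched. By~\eqref{eq:S-beta}, so are their antipodes and braidings, and therefore so are the products and coproducts of $A^{[M]}$ and $B^{[M]}$. Applying~\eqref{eq:S-beta} and~\eqref{eq:rho} to these two algebras, we see that their operators $\rho_t^{\pm1}$ and $\rho(\br)$ are matched.

By~\eqref{eq:kappaM} and $\pi_0=\kappa\pi_0$, a given coefficient of the two series $Z$ is the trace of $\kappa_A^{\otimes Ms}$, respectively $\kappa_B^{\otimes Ms}$, composed with one and the same linear combination of webs. These traces are equal by Proposition~\ref{prop:webs}.
\end{proof}

\section{The Links--Gould invariants at roots of unity}\label{sec:roots}

In this section, $p$ is a primitive $r$-th root of unity, $r\ge1$. The notation $t^r$ means that each $t_i^{1/2}$ is replaced by $t_i^{r/2}$. From~\eqref{eq:hN}, we have
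\begin{equation}\label{eq:h-period}
h_{N+r}(z)=(1-z^r)h_N(z),\qquad N\in\Z .
\end{equation}

\subsection{Periodicity in the ranks}
Write $D(t,z):=Z_{1,1}(z)$, so that $\Delta_{\cL}(t)=\nu D(t,1)$.

\begin{proposition}\label{prop:period}
For all $N\in\Z$ and $M\ge0$,
\begin{equation}\label{eq:period}
Z_{N+r,M}(z)=D(t^r,z^r)^M\,Z_{N,M}(z).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Xi:=\C[\xi]/(\xi^2)$, where $\xi$ is primitive of degree $r$, $\beta(\xi\otimes\xi)=-\xi\otimes\xi$ and $\kappa\xi=-\xi$. Let $B:=A_N\otimes\Xi$, with all structure maps, the braiding and $\kappa$ acting factorwise. For $y\in A_N^n$, Lemma~\ref{lem:binomial} gives
\[
\nabla_{k,n+r-k}\Delta_{k,n+r-k}(y\otimes\xi)=\left(\qbinom{n}{k}+\qbinom{n}{k-r}\right)y\otimes\xi=\qbinom{n+r}{k}\,y\otimes\xi .
\]
The last equality holds because the $r$-th power of a sum of two $p$-commuting variables is the sum of their $r$-th powers, which are central. Relation~\eqref{eq:digon} also holds on $A_N\otimes1$, so $B$ is $p$-binomial. By~\eqref{eq:h-period}, $h_{B,\kappa}=h_{N+r}$.

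The factors $p^{-kl}$ in the definition of $B^{[M]}$, and the operator $\phi_p$, depend only on degrees modulo $r$. Hence $B^{[M]}=A_N^{[M]}\otimes\Xi^{[M]}$, with all maps acting factorwise. By Proposition~\ref{prop:power}, the first factor is $H_{N,M}$. The second is the specialisation of $H_{1,M}$ at $p=1$, with its automorphism $\kappa$ and with degrees multiplied by $r$. In particular, $B^{[M]}$ is a braided Hopf algebra, and its $R$-matrix is the tensor product of the $R$-matrices of the two factors. Theorem~\ref{thm:trace}, applied to $A_{N+r}$ and $B$, gives
\begin{equation}\label{eq:period2}
Z_{N+r,M}(z)=Z_{N,M}(z)\,D_M(t^r,z^r),\qquad D_M(t,z):=Z_{1,M}(z)\big|_{p=1}.
\end{equation}

It remains to show that $D_M=D^M$. At $p=1$, both $H_{1,M}$ and $H_{M,1}$ are the usual exterior Hopf superalgebra on $M$ generators, on which $\kappa$ acts by $-1$. So $D_M=Z_{M,1}|_{p=1}$. The case $r=M=1$ of~\eqref{eq:period2} reads $Z_{N+1,1}|_{p=1}=D\,Z_{N,1}|_{p=1}$, and the claim follows from $Z_{0,1}=1$.
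\end{proof}

\begin{remark}
The algebra $A_N\otimes\Xi$ is modelled on the Steinberg tensor product. A related decomposition of exterior powers appears in the semisimplification of tilting modules~\cite{BEEO}.
\end{remark}

\begin{theorem}\label{thm:roots}
Let $p$ be a primitive $r$-th root of unity, and let $N,M,N',M'\ge0$ with $NM\ge N'M'$. If
\begin{equation}\label{eq:condition}
(1-p^N)(1-p^{-M})=(1-p^{N'})(1-p^{-M'}),
\end{equation}
then $k:=(NM-N'M')/r$ is an integer, and for every link $\cL$,
\begin{equation}\label{eq:roots}
\LG^{N,M}_{\cL}(p,t)=\Delta_{\cL}(t^r)^k\,\LG^{N',M'}_{\cL}(p,t).
\end{equation}
Conversely, if~\eqref{eq:roots} holds with some integer $k$ for the negative Hopf link with equal variables, then~\eqref{eq:condition} holds.
\end{theorem}
\begin{proof}
Since $D$ has constant term $1$ in $z$, we can define the power series
\[
Q_{N,M}:=Z_{N,M}(z)\,D(t^r,z^r)^{-NM/r},\qquad N\in\Z,\ M\ge0 .
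\]
By~\eqref{eq:period} and~\eqref{eq:Zsym},
\[
Q_{N+r,M}=Q_{N,M},\qquad Q_{-n,M}=Q_{-M,n}\quad(n\ge0),\qquad Q_{0,M}=Q_{N,0}=1.
\]
Choosing $n\ge0$ with $n\equiv-N\pmod r$, we get $Q_{N,M}=Q_{-M,n}$. Thus $Q_{N,M}$ depends only on $(N,M)$ modulo $r$, and it is invariant under $(N,M)\mapsto(-M,-N)$.

Assume~\eqref{eq:condition}. If both sides vanish, then $r$ divides one of $N,M$ and one of $N',M'$, so $Q_{N,M}=1=Q_{N',M'}$. Otherwise, put $x=p^N$ and $y=p^{-M}$. The ratio of $(1-x)(1-y)$ to its complex conjugate is $xy$. Hence $(1-x)(1-y)$ determines $xy$ and $x+y$, and so the unordered pair $\{x,y\}$. It follows that $(N',M')$ is congruent to $(N,M)$ or to $(-M,-N)$ modulo $r$.

In all cases, $k$ is a nonnegative integer and $Q_{N,M}=Q_{N',M'}$, that is,
\[
Z_{N,M}(z)=D(t^r,z^r)^k\,Z_{N',M'}(z).
\]
These are polynomials in $z$. Setting $z=1$, multiplying by $\nu^{NM}=\nu^{rk}\nu^{N'M'}$ and using Theorem~\ref{thm:LG}, we obtain~\eqref{eq:roots}.

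For the converse, take the two-strand braid with two negative crossings, for which $\nu=t^{1/2}$. By~\eqref{eq:rho}, $\rho_t(y\otimes1)=1\otimes y$ and $(\id\otimes\epsilon)\rho_t=\epsilon\otimes\phi_t$. Hence
\[
(\epsilon\otimes\id)\rho_t^{-2}(1\otimes y)=(\epsilon\otimes\id)\rho_t^{-1}(y\otimes1)=\phi_t^{-1}y ,
\]
and the invariant of the Hopf link is
\begin{equation}\label{eq:hopf}
t^{NM/2}\tr(\kappa\phi_t^{-1})=t^{NM/2}\prod_{i=0}^{N-1}\prod_{a=0}^{M-1}(1-t^{-1}p^{a-i}).
\end{equation}
Condition~\eqref{eq:condition} always holds for $r=1$. For $r\ge2$, a power of $\Delta_{\cL}(t^r)=t^{r/2}(1-t^{-r})$ does not affect the subleading coefficient of~\eqref{eq:hopf}. So~\eqref{eq:roots} implies that
\[
\sum_{i,a}p^{a-i}=\frac{(1-p^{-N})(1-p^M)}{(1-p^{-1})(1-p)}
\]
is the same for both pairs. Complex conjugation gives~\eqref{eq:condition}.
\end{proof}

Taking $r=M$ and $N'=0$, we obtain the conjecture of De Wit, Ishii and Links, in multivariable form.

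\begin{corollary}\label{cor:DIL}
For all $N,M\ge1$ and every link $\cL$, we have $\LG^{N,M}_{\cL}(e^{2\pi i/M},t)=\Delta_{\cL}(t^M)^N$.
\end{corollary}

\subsection{The ADO invariants}
Let $r\ge2$, $q^x:=e^{\pi ix/r}$ and $p=q^2$. We use the description of the ADO invariants by the unrolled quantum group of $\mathfrak{sl}_2$, see~\cite{GPT,CGP}. On its weight modules, $K=q^H$ and $E^r=F^r=0$. The coproduct of $E$ is $1\otimes E+E\otimes K$. The braiding is the flip composed with $q^{H\otimes H/2}\sum_{n<r}c_nE^n\otimes F^n$, where $c_0=1$, and a strand is closed on the right by the partial trace against $K^{1-r}$. For $a\in\C\setminus\Z$, there is a simple module $W_a$ of dimension $r$ with weights $a+1-r,a+3-r,\dots,a+r-1$.

Colour the $j$-th component of $\cT$ by $W_{a_j}$, and let $\langle\cT\rangle_r$ be the resulting scalar. We normalise the invariant by
\begin{equation}\label{eq:defADO}
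\ADO^{(r)}_{\cL}(t):=q^{-\frac12\sum_{i,j}\lk_{ij}(a_ia_j-(r-1)^2)}\langle\cT\rangle_r,\qquad t_j^{1/2}:=q^{a_j+1-r}.
\end{equation}

\begin{theorem}\label{thm:ADO}
For every $r\ge2$ and every link $\cL$,
\[
\ADO^{(r)}_{\cL}(t_1,\dots,t_\ell)=\LG^{r-1,1}_{\cL}(e^{2\pi i/r},t_1,\dots,t_\ell).
\]
\end{theorem}
\begin{proof}
In $A_{-1}=\C[x]$, the element $x^r$ is primitive. So $B:=\C[x]/(x^r)$ is a $p$-binomial braided Hopf algebra. With $\kappa=\phi_p$, equality~\eqref{eq:h-period} gives
\[
h_{B,\kappa}(z)=\frac{1-z^r}{1-pz}=(1-z^r)h_{-1}(z)=h_{r-1}(z).
\]
By Theorems~\ref{thm:LG} and~\ref{thm:trace},
\begin{equation}\label{eq:LG-B}
\LG^{r-1,1}_{\cL}(p,t)=\nu^{r-1}Z_{B,\kappa}(1).
\end{equation}

We now identify the right-hand side with~\eqref{eq:defADO}. Lemma~\ref{lem:intertwine} applies to $B$ with $v=x$ and $\psi=\phi_p$, and $e_tx^n=(1-tp^n)x^{n+1}$. Let $w_j$ be a lowest weight vector of $W_{a_j}$, of weight $m_j:=a_j+1-r$. As $t_j^r\ne1$, the map $E^nw_j\mapsto e_{t_j}^n1$ identifies $W_{a_j}$ with $B$. Then $E$ acts as $e_{t_j}$, $K$ as $t_j^{1/2}\psi$, and $K^{1-r}$ as $t_j^{-(r-1)/2}\kappa$.

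By Lemma~\ref{lem:intertwine}, the map $q^{m_jm_k/2}\check\rho_{t_j,t_k}$ commutes with $E$ and agrees with the braiding on $W_{a_j}\otimes w_k$. This subspace generates $W_{a_j}\otimes W_{a_k}$ under $E$, so the two maps coincide. By~\eqref{eq:rho-check}, the operator of $\br$ is therefore conjugate to $q^{\frac12\sum\lk_{ij}m_im_j}\rho(\br)$ by the diagonal map $\bigotimes_{k=1}^s\phi_{u_k}$, where $u_k:=\prod_{n>k}t_{(n)}^{1/2}$. Consequently,
\[
\langle\cT\rangle_r=q^{\frac12\sum\lk_{ij}m_im_j}\Big(\prod_{k=2}^st_{(k)}^{-(r-1)/2}\Big)Z_{B,\kappa}(1).
\]
Since $a_ia_j-(r-1)^2=m_im_j+(r-1)(m_i+m_j)$ and $\lk$ is symmetric, \eqref{eq:defADO} equals the right-hand side of~\eqref{eq:LG-B}.
\end{proof}

\begin{remark}
The conjecture in~\cite{GP1} concerns the invariants multiplied by the modified dimension of the open strand. Up to constants, these dimensions are the inverses of $\prod_{n=0}^{r-2}(q^{\alpha+n}-q^{-\alpha-n})$ for $\mathfrak{gl}(r-1|1)$ and of $\prod_{n=1}^{r-1}(q^{a+n}-q^{-a-n})$ for $\mathfrak{sl}_2$. They agree up to sign when $\alpha=a+1-r$, so Theorem~\ref{thm:ADO} applies in that normalisation as well. By Galois conjugation, it also holds with any other primitive $r$-th root of unity used on both sides.
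\end{remark}

\begin{remark}
For knots, the relation between $\C[x]/(x^r)$ and the ADO invariant is already discussed in~\cite{GK}. The identity $Z_{B,\kappa}=D(t^r,z^r)Z_{-1,1}$, which follows from the proof above and Proposition~\ref{prop:period}, is a graded counterpart of the factorisation of the unified $\mathfrak{sl}_2$ invariant at roots of unity~\cite{Wi,MW}.
\end{remark}

\subsection{The cases \texorpdfstring{$r=1,2,3$}{r=1,2,3}}
For $r=1$ and $r=2$, Theorem~\ref{thm:roots} expresses all the invariants through the Alexander polynomial:
\[
\LG^{N,M}_{\cL}(1,t)=\Delta_{\cL}(t)^{NM},\qquad
\LG^{N,M}_{\cL}(-1,t)=
\begin{cases}
\Delta_{\cL}(t^2)^{NM/2}&\text{if $NM$ is even};\\
\Delta_{\cL}(t^2)^{(NM-1)/2}\Delta_{\cL}(t)&\text{if $NM$ is odd}.
\end{cases}
\]
For $p=e^{2\pi i/3}$, with congruences taken modulo $3$, we have
\[
\LG^{N,M}_{\cL}(p,t)=\Delta_{\cL}(t^3)^{\lfloor NM/3\rfloor}\cdot
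\begin{cases}
1&\text{if } NM\equiv0;\\
\Delta_{\cL}(t)&\text{if } NM\equiv1;\\
\ADO^{(3)}_{\cL}(t)&\text{if } (N,M)\equiv(2,1);\\
\LG^{1,2}_{\cL}(p,t)&\text{if } (N,M)\equiv(1,2).
\end{cases}
\]
The equality $\LG^{2,2}_{\cL}(p,t)=\Delta_{\cL}(t^3)\Delta_{\cL}(t)$ is the first one that does not follow from periodicity in $N$ and $M$ alone.

\section{Conclusions and Discussion}

The $R$-matrix of Kashaev and Mangazeev is a twisted Links--Gould $R$-matrix in every dimension, and exterior algebras of rectangular matrices account for the whole family $\LG^{N,M}$. At a primitive $r$-th root of unity, Theorem~\ref{thm:roots} reduces this family, up to powers of $\Delta_{\cL}(t^r)$, to the finitely many invariants with $N+M\le r$. Theorem~\ref{thm:ADO} identifies one of them with the ADO invariant.

Two questions are not addressed here:
\begin{itemize}
\item whether Theorem~\ref{thm:roots} has an analogue for links coloured by arbitrary typical modules of $U_q(\mathfrak{gl}(N|M))$;
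\item whether, for $M>1$, the invariants with $N+M\le r$ can be obtained from unrolled quantum groups of higher rank.
\end{itemize}

\end{document}
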